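\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{con}[thm]{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\Nu}{\mathcal{N}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Interior Problem with Attenuation]{Uniqueness and Non-Uniqueness in the Interior Problem for the Attenuated Radon Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interior problem of emission tomography asks whether a source is determined by its attenuated integrals over the lines meeting a small open set. Without attenuation it is not. We prove that for a generic smooth attenuation, and for every attenuation with a corner in that set, these data determine the source everywhere, with no a priori information. We also settle whether knowing the source in a subregion restores uniqueness for general attenuations, as it does for constant ones. The answer is negative in general. For smooth attenuations it is positive unless the attenuation is analytic in the known subregion but not in the whole field of view.
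\end{abstract}

\maketitle

\section{Introduction}

In this article we study the \emph{interior problem} for the attenuated Radon transform with a non-uniform attenuation. It arises in single photon emission computed tomography (SPECT) when the field of view of the camera lies strictly inside the patient. For the ordinary Radon transform two facts govern this problem:
\begin{itemize}
\item The truncated data alone do not determine the unknown function, not even in the field of view.
\item They do determine it, if it is known in advance on a small open part of the field of view.
\end{itemize}
We show that neither fact carries over to general attenuations. The first fails for most of them, while the second fails only for exceptional ones.

To fix the setting, let $D\subset\C=\R^2$ be the unit disc and $\T$ the unit circle. The attenuation $a\in L^\infty(D)$ and the source $f\in L^2(D)$ are real valued and are extended by zero. For $(s,\la)\in\R\times\T$ we set
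\begin{align*}
R_af(s,\la):=\int_\R f(\la(t+is))\exp\Big(-\int_t^\infty a(\la(\tau+is))\,d\tau\Big)dt .
\end{align*}
The \emph{field of view} is a non-empty open set $\Omega\subset D$. We write $\Lambda_\Omega$ for the set of all $(s,\la)$ whose line $\la(\R+is)$ meets $\Omega$. Each line thus occurs with both orientations, as in a full rotation of the camera. The attenuation is assumed to be known, and we ask:
\begin{itemize}
\item[Q:] \emph{Does $R_af|_{\Lambda_\Omega}$ determine $f$? If not, is it enough to know in addition $f$ on an open set $V\subset\Omega$?}
\end{itemize}
Both parts concern the null space
\[
\Nu(a,\Omega):=\{f\in L^2(D):\ R_af=0 \text{ a.e. on }\Lambda_\Omega\}.
\]
What is known depends on the attenuation:
\begin{itemize}
\item[(a)] For $a=0$ and $\Omega\Subset D$ the null space is infinite dimensional \cite{N86}. Uniqueness with a known subregion was obtained in \cite{YYWW07}, \cite{KCND08}, \cite{CNDK08} by a reduction to the truncated Hilbert transform. See \cite{IM20} for all dimensions.
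\item[(b)] For constant $a$ there is a similar reduction to a $\cosh$-weighted Hilbert transform \cite{NDPC07}. It gives uniqueness in the field of view if the source is known in a subregion \cite{YYJW09} or is piecewise polynomial \cite{YYJW12}. If $a$ is analytic on all of $\overline D$, the method of \cite{BQ87} shows that null functions are analytic in $\Omega$.
\item[(c)] For general $a$, complete data determine $f$ by \cite{ABK98}, \cite{No02}; see also the survey \cite{F03}. A source can also be recovered from data on a boundary arc, in the convex hull of that arc \cite{FST17}. Local uniqueness near a convex boundary point has recently been proved for geodesic transforms on smooth surfaces \cite{S26}, \cite{T26}. These partial data results require access to the boundary of the object.
\end{itemize}
To our knowledge, both parts of Q have remained open in the situation (c), which is the one relevant for a body consisting of several tissues.

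\subsection{Main results and ideas}
Throughout, \emph{analytic} means real analytic. We call $a$ analytic, or smooth, at a point if near that point it agrees almost everywhere with such a function.

\subsubsection{Uniqueness without a priori information}
Our first result applies to generic attenuations and to the following explicit class.

\begin{defi}\label{def:corner}
Let $\Gamma_1,\Gamma_2$ be regular analytic curves through $z_0$ which have $z_0$ as an isolated common point. Let $S$ be a curvilinear sector with vertex $z_0$, bounded by one half of $\Gamma_1$ and one half of $\Gamma_2$. We say that $a$ has a \emph{corner} at $z_0$ if
\[
a=a_0+a_1\chi_S \quad\text{near } z_0,
\]
where $a_0,a_1$ are analytic near $z_0$ and $a_1(z_0)\neq0$.
\end{defi}

\begin{thm}[Uniqueness in the interior problem]\label{thm:main}\
\begin{itemize}
\item[(a)] There is a residual set $\mathcal G\subset C^\infty(\overline D)$ such that $\Nu(a,\Omega)=\{0\}$ for every $a\in\mathcal G$ and every non-empty open set $\Omega\subset D$.
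\item[(b)] If $a\in L^\infty(D)$ has a corner at a point of $\Omega$, then $\Nu(a,\Omega)=\{0\}$.
\end{itemize}
\end{thm}

We add some comments:
\begin{itemize}
\item The source is determined in all of $D$, however small $\Omega$ is. By duality, the backprojections $R_a^*h$ with $h\in C_c^\infty(\Lambda_\Omega)$ are dense in $L^2(D)$.
\item Positive functions form an open subset of $C^\infty(\overline D)$, so (a) applies to a generic positive attenuation.
\item The curves in Definition \ref{def:corner} may be tangent. Thus (b) covers a vertex of a polygonal inclusion, but also a cusp or a knot of a spline interface.
\item Some hypothesis is necessary. If $a$ is smooth and radial and $\Omega\Subset D$, the null space is infinite dimensional (see Step 1 in Section \ref{sec:counter}).
\end{itemize}

\subsubsection{Unique continuation from a known subregion}
If the source is known in $V$, a much weaker irregularity of $a$ suffices.

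\begin{thm}[Unique continuation]\label{thm:ucp}
Let $V\subset D$ be open and let $a\in L^\infty(D)$ satisfy one of the following conditions:
\begin{itemize}
\item[(a)] There is a point of $V$ at which $a$ is smooth but not analytic.
\item[(b)] The points of $V$ at which $a$ is not analytic cannot be covered by countably many straight lines.
\end{itemize}
If $f\in\Nu(a,V)$ and $f=0$ in $V$, then $f=0$ in $D$.
\end{thm}

Condition (b) holds, for instance, if $a$ jumps across a strictly convex arc in $V$. At the opposite extreme, analyticity in the field of view gives a stable determination there, with no regularity assumption elsewhere.

\begin{thm}[H\"older stability]\label{thm:stab}
Let $\Omega$ be connected and let $a\in L^\infty(D)$ be analytic in $\Omega$. Let $V\subset\Omega$ and $\Omega'\Subset\Omega$ be non-empty open sets. Then there are $C>0$ and $\alpha\in(0,1)$ such that for all $f\in L^2(D)$
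\[
\|f\|_{H^{-1}(\Omega')}\le C\big(\|R_af\|_{L^2(\Lambda_\Omega)}+\|f\|_{L^2(V)}\big)^{\alpha}\|f\|_{L^2(D)}^{1-\alpha}.
\]
\end{thm}

For smooth $a$ and connected $\Omega$ one case is left: $a$ is analytic in $V$ but not in $\Omega$. In this case uniqueness can fail. We write $B_\rho=\{|z|<\rho\}$.

\begin{thm}[Non-uniqueness with a known subregion]\label{thm:counter}
Let $0<\rho_0<\rho_1<1$. There are a radial attenuation $0\le a\in C^\infty(\overline D)$ and an infinite dimensional space of functions $f\in C_c^\infty(D)\cap\Nu(a,B_{\rho_1})$ which vanish in $B_{\rho_0}$. No non-zero element of this space vanishes identically in $B_{\rho_1}$. The attenuation can be chosen to be strictly positive, or alternatively to vanish in $B_{\rho_0}$.
\end{thm}

Theorems \ref{thm:main} and \ref{thm:ucp} are qualitative, and we make no claim about stability in their setting. We also do not characterize all attenuations with a trivial null space.

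\subsubsection{Main ideas}
For complex directions the transport operator is elliptic. We use this through the holomorphic integrating factor and the moment conditions of \cite{N86}, \cite{ABK98}, \cite{No02}. Together with an estimate for the truncated Hilbert transform, they show that the transport solution $u$ of a null function is analytic in the direction variable over $\Omega$. (Holomorphic extension in the direction variable is also central to \cite{T26}.) Unique continuation for the Hilbert transform then shows that $f=0$ as soon as $u$ is independent of the direction on some open set.

What remains is local: we have to show that an irregular attenuation admits no other such $u$. For generic $a$ we test the odd part of $u$, which also governs the identification problem in \cite{S14}, against fast oscillations. At a corner we use the monodromy of the integrating factor. For Theorem \ref{thm:ucp} we express $a$ through the zeros of $u$ in the direction variable.

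\subsection{Generalizations to higher dimensions}
By restriction to planes, generic uniqueness and the counterexample both extend to the attenuated X-ray transform in $\R^n$; see Proposition \ref{prop:nD}.

\subsection{Organization of the article}
Section \ref{sec:ext} contains the two results on the transport solution which were just described. Theorem \ref{thm:main} is proved in Section \ref{sec:noprior}, and Theorems \ref{thm:ucp}--\ref{thm:counter} are proved in Section \ref{sec:known}. Section \ref{sec:nD} treats higher dimensions.

\section{The Transport Solution for Truncated Data}\label{sec:ext}

This section has three parts. We first recall the elliptic operators attached to complex directions, including proofs because $a$ is only bounded. We then derive a local representation of the transport solution. Finally, we give a criterion for the source to vanish.

\subsection{Realization through elliptic operators}
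For a function $h$ of $\la\in\T$ we write $h=\sum_k h_k\la^k$ and call the $h_k$ its \emph{modes}. For $0<r<1$ let $\T_r=\{|\la|=r\}$ and $\An_r=\{r<|\la|<1/r\}$. The mean value over $\T_r$ is denoted by $\av{\,\cdot\,}$. For $\la\neq0$ we put
\[
X_\la:=\la\p+\la^{-1}\bar\p,\qquad s(z,\la):=\frac{\la^{-1}z-\la\bar z}{2i},
\]
so that $X_\la s=0$. If $\la\in\T$, then $X_\la$ is the derivative in the direction $\la$, and $s(z,\la)$ labels the line through $z$ in that direction. The \emph{transport solution}
\[
u(z,\la):=\int_0^\infty f(z-t\la)\exp\Big(-\int_0^t a(z-\tau\la)\,d\tau\Big)dt
\]
is real and solves $(X_\la+a)u=f$. In terms of modes,
\begin{equation}\label{eq:modes}
\p u_{k-1}+\bar\p u_{k+1}+au_k=\delta_{k0}f,\qquad u_{-k}=\overline{u_k}.
\end{equation}

If $0<|\la|<1$, then $z\mapsto s(z,\la)$ is an invertible real linear map. In this coordinate $X_\la$ is a multiple of the Cauchy--Riemann operator, with fundamental solution $1/(2\pi i s)$. Hence
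\[
T_\la g(z):=\frac1{2\pi i}\int_{\R^2}\frac{g(z-y)}{s(y,\la)}\,dy=\frac\la\pi\int_{\R^2}\frac{g(z-y)}{y-\la^2\bar y}\,dy
\]
solves $X_\la T_\la g=g$. For bounded, compactly supported $g$ it is jointly continuous, holomorphic in $|\la|<1$, and zero at $\la=0$.

Let $Hh(s)=\frac1\pi\,p.v.\int\frac{h(\sigma)}{s-\sigma}d\sigma$ and $P=\frac12(1+iH)$. For $F\in L^2(D\times\T)$ we define $RF(s,\la)=\int_\R F(\la(t+is),\la)dt$ and
\[
TF(z,\la):=\int_0^\infty F(z-t\la,\la)\,dt-(PRF)(s(z,\la),\la).
\]

\begin{lem}\label{lem:T}
The operator $T$ is bounded on $L^2(D\times\T)$. For $g\in L^2(D)$, the Poisson extension of $Tg$ in $\la$ is $T_\la g$. If $F$ has no negative modes, then $TF$ has only positive modes.
\end{lem}

\begin{proof}
Boundedness follows from the Cauchy--Schwarz inequality and the boundedness of $H$. For $g\in C_c^\infty(D)$, $\la\in\T$ and $c_\pm=(r^{-1}\pm r)/2$ we have
\[
T_{r\la}g(z)=\frac1{2\pi i}\iint\frac{g(z-\la(t+i\sigma))}{c_+\sigma-ic_-t}\,d\sigma\,dt .
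\]
By the Plemelj formula, as $r\to1$ this converges boundedly to
\begin{equation}\label{eq:Tg}
\frac12\int_\R\sgn(t)g(z-t\la)\,dt-\frac i2(HRg)(s(z,\la),\la)=Tg(z,\la).
\end{equation}
The second claim follows by density. In particular $Tg$ has only positive modes. The last claim follows since $T$ commutes with multiplication by $\la$.
\end{proof}

\begin{lem}\label{lem:factor}
Set $w:=Ta$, $F:=e^wf$, $m:=RF$ and $M(z,\la):=(Pm)(s(z,\la),\la)$. Then:
\begin{itemize}
\item[(a)] For a.e.\ $z$, the functions $e^{\pm w(z,\cdot)}$ are the boundary values of the holomorphic functions $e^{\pm T_\la a(z)}$, and these are bounded by $e^{\|a\|_\infty}$.
\item[(b)] We have $|m|=e^{Ra/2}|R_af|$.
\item[(c)] We have $e^wu=TF+M$. Consequently, $u_k=(e^{-w}M)_k$ for $k\le0$.
\item[(d)] For $k\geq1$, the mode $m_{-k}$ is orthogonal to all polynomials in $s$ of degree less than $k$.
\end{itemize}
\end{lem}

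\begin{proof}
Since $a$ is real, \eqref{eq:Tg} gives $|\re w|\le\|a\|_\infty$. With Lemma \ref{lem:T} this proves (a). In particular $F$ has no negative modes. The definition of $w$ yields $m=e^{Ra-PRa}R_af$, and thus (b).

Next, $w(z,\la)-w(z-t\la,\la)=\int_0^ta(z-\tau\la)d\tau$. Hence $e^wu=\int_0^\infty F(z-t\la,\la)dt=TF+M$. As $e^{-w}TF$ has only positive modes, (c) follows. Finally,
\[
\int_\R s^jm(s,\la)\,ds=\int_D s(z,\la)^jF(z,\la)\,dz
\]
has no modes below $-j$, which is (d).
\end{proof}

We call a function of $(z,\la)$, $\la\in\T_r$, \emph{uniformly analytic} at $z_0$ if it extends holomorphically in $(\re z,\im z)$ to a complex neighbourhood of $z_0$, where the neighbourhood and a bound for the extension are independent of $\la$.

\begin{lem}\label{lem:analytic}
Let $B$ be a disc and $b\in L^\infty(B)$. Let $v$ be continuous on $B\times\T_r$, and assume that $X_\la v=b$ for all $\la\in\T_r$.
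\begin{itemize}
\item[(a)] Near each point of $B$, the functions $\av{\la^kv}$, $k\ge0$, extend holomorphically to a common complex neighbourhood and are bounded there by $Cr^k$.
\item[(b)] If $b$ is analytic at $z_0\in B$, then $v$ is uniformly analytic at $z_0$.
\end{itemize}
\end{lem}

\begin{proof}
The function $v-T_\la(b\chi_B)$ is continuous, and is holomorphic in the coordinate $s$. It is therefore uniformly analytic. Since $\av{\la^kT_\la(b\chi_B)}=0$ for $k\ge0$, we obtain (a). For (b) we subtract instead a uniformly analytic local solution of $X_\la v=b$, which the Cauchy--Kovalevskaya theorem provides.
\end{proof}

\subsection{Propagation of smallness and holomorphic extension}
The preceding lemmas do not depend on the position of $D$, so we may normalize as follows.

\begin{con}\label{con}
Given $z_0\in\Omega$, we translate $z_0$ to the origin. Then $D\subset B_2$, and $m$ is supported in $|s|\le2$. We fix $\rho\in(0,1)$ with $\overline{B_\rho}\subset\Omega$ and set
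\[
\gamma:=\Big(\frac{4-\rho^2}{4-\rho^2/4}\Big)^{1/2},\qquad r:=\frac{1+\gamma}2,\qquad B:=B_{\rho/4}.
\]
Thus $|s(z,\la)|<\rho/3$ for $z\in B$ and $r\le|\la|\le1$. We also define
\[
\Ca g(\zeta):=\frac i{2\pi}\int_{\rho<|\sigma|<2}\frac{g(\sigma)}{\zeta-\sigma}\,d\sigma .
\]
\end{con}

If $g\in L^2(-2,2)$ vanishes on $(-\rho,\rho)$, then $Pg=\Ca g$ on this interval. Vanishing moments make $\Ca g$ small at infinity, and the next lemma carries this smallness into the gap.

\begin{lem}\label{lem:gap}
Let $k\geq0$ and let $g\in L^2(-2,2)$ be orthogonal to all polynomials of degree less than $k$. Then
\[
\sup_{|\zeta|\le\rho/2}|\Ca g(\zeta)|\le C(\rho)\big(\gamma^k\|g\|_{L^2(-2,2)}+2^k\|g\|_{L^2(-\rho,\rho)}\big).
\]
\end{lem}

\begin{proof}
Set $q(\sigma)=\big(\frac{4-\sigma^2}{4-\zeta^2}\big)^{\lfloor k/2\rfloor}$. Then $p(\sigma)=\frac{1-q(\sigma)}{\zeta-\sigma}$ is a polynomial of degree less than $k$, so
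\[
\int_{\rho<|\sigma|<2}\frac{g}{\zeta-\sigma}\,d\sigma=\int_{\rho<|\sigma|<2}\frac{gq}{\zeta-\sigma}\,d\sigma-\int_{-\rho}^\rho gp\,d\sigma .
\]
In the first term on the right we have $|q|\le\gamma^{k-1}$. On the complex circle $|\sigma|=\rho$ we have $|q|\le2^k$, and hence $|p|\le C2^k$. By the maximum principle the latter bound also holds on $(-\rho,\rho)$.
\end{proof}

\begin{prop}[Representation formula]\label{prop:rep}
Let $f\in\Nu(a,B_\rho)$. There is a continuous function $\mathcal M(\zeta,\la)$ on $\{|\zeta|\le\rho/2\}\times\T_r$, holomorphic in $\zeta$, such that
\[
U(z,\la):=e^{-T_\la a(z)}\mathcal M(s(z,\la),\la)
\]
satisfies
\begin{equation}\label{eq:rep}
u_{-k}=\av{\la^kU}\quad\text{in } B \text{ for all } k\ge0 .
\end{equation}
Moreover, $(X_\la+a)U=0$ and $|U|\le C(\rho,\|a\|_\infty)\|f\|_{L^2(D)}$ on $B\times\T_r$.

In particular, $\av U$ is real. The function $u$ extends continuously to $B\times\An_r$, is holomorphic in $\la$, and solves $(X_\la+a)u=f$ in $B$ for every $\la\in\An_r$.
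\end{prop}

\begin{proof}
By Lemma \ref{lem:factor}(b), $m=0$ for $|s|<\rho$. Hence $M=\sum_k\la^k\,\Ca m_k(s(z,\la))$ on $B\times\T$. This series converges in $L^2(\T)$ for each $z\in B$, since $\Ca$ is bounded from $L^2(-2,2)$ to $L^\infty(\{|\zeta|\le\rho/2\})$.

By Lemmas \ref{lem:factor}(d) and \ref{lem:gap}, $|\Ca m_{-k}|\le C\gamma^k\|f\|_{L^2}$ and $|\Ca m_k|\le C\|f\|_{L^2}$ for $k\ge0$. As $\gamma<r<1$, the series $\mathcal M:=\sum_k\la^k\Ca m_k(\zeta)$ converges uniformly for $\la\in\T_r$. We insert the partial sums into Lemma \ref{lem:factor}(c) and move the contour from $\T$ to $\T_r$, which Lemma \ref{lem:factor}(a) allows. In the limit we obtain \eqref{eq:rep}.

It follows that the $u_k$ are continuous and that $|u_k|\le Cr^{|k|}\|f\|_{L^2}$, which gives the extension. The equation, tested against a function of $z$, persists by analytic continuation in $\la$.
\end{proof}

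\subsection{A unique continuation criterion}
The following statement converts local information on $u$ into global information on $f$.

\begin{prop}\label{prop:crit}
Let $f\in\Nu(a,\Omega)$. If $u_{-k}=0$ for all $k\ge1$ on a non-empty open subset of $\Omega$, then $f=0$ in $D$.
\end{prop}

\begin{proof}
We apply Convention \ref{con} at a point of this subset. Near $z=0$ the function $M=e^wu-TF$ has no negative modes. It is given by the $L^2(\T)$ valued power series
\[
M(z,\la)=\sum_{n\ge0}s(z,\la)^nc_n(\la),\qquad c_n(\la)=\frac1{n!}\p_\zeta^n\Ca m(0,\la).
\]
Applying $\p^n$ at $z=0$ shows that $\la^{-n}c_n$ has no negative modes. In other words, the $n$th Taylor coefficient of $\Ca m_k$ vanishes whenever $n>k$. So each $\Ca m_k$ is a polynomial near the origin.

On the other hand, $\Ca m_k$ is holomorphic in the connected set $\C\setminus([-2,-\rho]\cup[\rho,2])$ and tends to zero at infinity. It therefore vanishes identically, and so does its jump $m_k$. Thus $m=0$, and $M=0$ on all of $D\times\T$. We conclude as in the case of complete data (see \cite{SU11}): Lemma \ref{lem:factor}(c) gives $u_k=0$ in $D$ for $k\le0$, and \eqref{eq:modes} gives $u=0$ and $f=0$.
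\end{proof}

\section{Uniqueness without A Priori Information}\label{sec:noprior}

We now prove Theorem \ref{thm:main} by verifying the hypothesis of Proposition \ref{prop:crit}.

\subsection{Generic attenuations}
For a transport solution $u$ we write
\[
u^\pm(z,\la):=u(z,\la)\pm u(z,-\la).
\]
Subtracting the equations for $\la$ and $-\la$ eliminates the source:
\begin{equation}\label{eq:parity}
X_\la u^++au^-=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
\emph{Step 1: The exceptional sets.} Fix a disc $B_\rho(z_0)\Subset D$, a function $\chi\in C_c^\infty(B_{\rho/4}(z_0))$, a direction $\la_0\in\T$ and $N\in\mathbb N$. Let $\mathcal E$ be the set of all $a\in C^\infty(\overline D)$ for which there is $f\in\Nu(a,B_\rho(z_0))$ with
\begin{equation}\label{eq:E}
\|f\|_{L^2(D)}\le N,\qquad\Big|\int\chi(z)u^-(z,\la_0)\,dz\Big|\ge1 .
\end{equation}
This set is closed. Indeed, suppose that $a_j\in\mathcal E$ converge to $a$. After passing to a subsequence, the associated sources converge weakly to some $f$. Their data and transport solutions then converge weakly to those of the pair $(a,f)$. By Proposition \ref{prop:rep} the modes are bounded by $Cr^{|k|}$ uniformly in $j$, so \eqref{eq:E} passes to the limit.

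\emph{Step 2: The set $\mathcal E$ has no interior points.} Suppose that $a$ is an interior point, and write $s=s(z,\la_0)$. Then there is $K\ge1$ such that
\[
a_\tau:=a+\tau^{-K}\cos(\tau s)\in\mathcal E\quad\text{for all large }\tau .
\]
Let $u$ and $U$ belong to $a_\tau$ and to a source as in \eqref{eq:E}. The functions $a_\tau$ are bounded in $C^K$. The functions $U$ are uniformly bounded and solve the elliptic equations $(X_\la+a_\tau)U=0$, $\la\in\T_r$. By interior regularity they are bounded in $H^{K+1}$ near the support of $\chi$. By \eqref{eq:rep}, the same holds for $u^\pm=u^\pm(\cdot,\la_0)$.

We test \eqref{eq:parity} with $\chi e^{-i\tau s}$. Since $X_{\la_0}s=0$, this gives
\[
\frac{\tau^{-K}}2\int\chi u^-(1+e^{-2i\tau s})\,dz=\int\big(u^+X_{\la_0}\chi-a\chi u^-\big)e^{-i\tau s}\,dz .
\]
Integration by parts shows that the right hand side is $O(\tau^{-K-1})$, and that $\int\chi u^-e^{-2i\tau s}dz=O(\tau^{-1})$. Hence $\int\chi u^-dz=O(\tau^{-1})$, which contradicts \eqref{eq:E}.

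\emph{Step 3: Conclusion.} We let $z_0$ and $\rho$ be rational, let $\chi$ run through a countable family which is dense in $L^2(B_{\rho/4}(z_0))$, and let $\la_0$ run through a countable dense subset of $\T$. We remove all the resulting sets $\mathcal E$ from $C^\infty(\overline D)$. We also remove the functions which vanish on some disc; these form a countable union of proper closed subspaces. The remaining set $\mathcal G$ is residual.

Let $a\in\mathcal G$ and $f\in\Nu(a,\Omega)$, and choose a rational disc $B_\rho(z_0)\Subset\Omega$. If one of the integrals in \eqref{eq:E} were non-zero, a multiple of $f$ would place $a$ in a set $\mathcal E$. So $u^-=0$ on $B_{\rho/4}(z_0)\times\T$, that is, the odd modes of $u$ vanish there. By \eqref{eq:modes}, $au_k=0$ for all even $k\neq0$. Proposition \ref{prop:crit} now applies on any smaller disc on which $a$ has no zeros.
\end{proof}

\subsection{Attenuations with a corner}
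At a corner the function $T_\la a$ has a logarithmic branch point. We show that $\av U$ can be real on all sheets only in the trivial case.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $f\in\Nu(a,\Omega)$, and apply Convention \ref{con} at the corner. We label the curves so that $S$ is swept out counterclockwise from $\Gamma_1$ to $\Gamma_2$.

\emph{Step 1: The integrating factor near the corner.} Fix $r'\in(r,1)$. For $|\la|\le r'$ both curves are non-characteristic for $\bar\p+\la^2\p$. By the Cauchy--Kovalevskaya theorem the problems
\[
(\bar\p+\la^2\p)p_j=\la a_1,\qquad p_j=0\text{ on }\Gamma_j\qquad(j=1,2)
\]
have solutions which are holomorphic in $(\re z,\im z,\la)$ near $\{0\}\times\{|\la|\le r'\}$. The function $\phi:=(p_2-p_1)/(2\pi i)$ satisfies
\[
X_\la\phi=0,\qquad\phi(0,\la)=0,\qquad\phi(z,0)=0 .
\]
Let
\[
L(z,\la):=\log(z-\la^2\bar z)=\log z+\log(1-\la^2\bar z/z),
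\]
where $\log z$ is cut along the side of $S$ which lies in $\Gamma_2$. On the cut, the value of $L$ from inside $S$ exceeds the value from outside by $2\pi i$, and $p_1+2\pi i\phi=p_2=0$. Hence $p_1\chi_S+\phi L$ is continuous near the origin. It therefore solves $X_\la(p_1\chi_S+\phi L)=a_1\chi_S$ in the sense of distributions. (The origin is removable, as the function is bounded.)

Thus $\psi:=T_\la a-p_1\chi_S-\phi L$ solves $X_\la\psi=a_0$. By Lemma \ref{lem:analytic}(b) it is uniformly analytic at $0$. For a small $t_0>0$ we obtain
\begin{equation}\label{eq:Ucorner}
U=e^{-\psi-\phi L}\mathcal M(s,\la)\quad\text{for } z\in B_{t_0}\setminus\overline S,\ \la\in\T_r .
\end{equation}

\emph{Step 2: Univalence.} Write $p_2=d\,\tilde p$, where $d$ is a real valued analytic defining function of $\Gamma_2$. The equation for $p_2$ gives
\[
\tilde p(0,\la)=\frac{a_1(0)\,\la}{\bar\p d(0)+\la^2\p d(0)} .
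\]
Since $|\p d(0)|=|\bar\p d(0)|\ne0$ and $a_1(0)\neq0$, this function is univalent in $|\la|<1$. For small $z\in\Gamma_1\setminus\{0\}$ we have $d(z)\ne0$ and $2\pi i\phi(z,\cdot)=d(z)\tilde p(z,\cdot)$. A small uniform perturbation of a univalent function is univalent on a smaller disc. Moving such a point $z$ slightly off $\Gamma_1$, we therefore find a disc $O\subset B_{t_0}\setminus\overline S$ with the following property: for each $z\in O$, the function $\phi(z,\cdot)$ is univalent near $\{|\la|\le r\}$ and is bounded there by $1/4$.

\emph{Step 3: Monodromy.} Formula \eqref{eq:Ucorner} continues $U$ analytically to the universal cover
\[
\{z=te^{i\vartheta}:\ 0<t<t_0,\ \vartheta\in\R\}
\]
of the punctured disc. As $\av U$ is real on $O$, it is real on the whole cover.

Fix $\vartheta$. Then $L-\log t$ does not depend on $t$, and $\phi/t$ is holomorphic in $t$. If $t_0$ is small, the function
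\[
\Psi(t,\xi):=\big\langle e^{-\xi\phi/t}\,e^{-\psi-\phi(L-\log t)}\mathcal M(s,\la)\big\rangle
\]
is thus holomorphic for $|t|<t_0$ and $\xi\in\C$. Moreover, $\Psi(t,t\log t)=\av U$ is real for $t>0$. The functions $t^{j+l}(\log t)^l$ have pairwise different orders of magnitude as $t\to0$, so all Taylor coefficients of $\Psi$ are real. Consequently,
\[
\av{e^{-\beta\phi}U}=\Psi(t,t\log t+t\beta)
\]
is real for every $\beta\in\R$, at every point of the cover.

Passing to the next sheet multiplies $U$ by $e^{-2\pi i\phi}$. For fixed $z\in O$, the entire function $E(\beta):=\av{e^{-\beta\phi}U}$ is therefore real on both $\R$ and $\R+2\pi i$. By reflection it has period $4\pi i$, so $E(\beta)=\sum_{n\in\mathbb Z}b_ne^{n\beta/2}$. The bound $|E(\beta)|\le Ce^{|\beta|/4}$ forces $b_n=0$ for $n\neq0$. Hence $E$ is constant, and
\[
\av{\phi^jU}=0\quad\text{for all } j\ge1 \text{ and } z\in O .
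\]

\emph{Step 4: Conclusion.} Let $z\in O$ and $k\ge1$. By Step 2 and Runge's theorem, $\la^k$ is a uniform limit on $\{|\la|\le r\}$ of polynomials in $\phi(z,\la)$. Since $\phi(z,0)=0$, these may be taken without constant terms. Hence $u_{-k}(z)=\av{\la^kU}=0$, and Proposition \ref{prop:crit} gives $f=0$.
\end{proof}

\section{The Interior Problem with a Known Subregion}\label{sec:known}

This section is concerned with the second part of Q. We treat in turn non-analytic attenuations, analytic attenuations and the counterexample.

\subsection{Unique continuation and the proof of Theorem \ref{thm:ucp}}
Let $B\subset D$ be a disc, centred at the origin after a translation. We call $u$ \emph{admissible} if, for some $r<1$, it is continuous on $B\times\An_r$, holomorphic in $\la$, real for $\la\in\T$, not identically zero, and solves $(X_\la+a)u=0$. Integrating this equation along almost every line and using continuity, we get
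\begin{equation}\label{eq:gronwall}
|u(z+t\la,\la)|\le e^{\|a\|_\infty|t|}|u(z,\la)|\quad\text{for }\la\in\T,\ t\in\R,\ z,\,z+t\la\in B .
\end{equation}

The next lemma shows that the singularities of $a$ are encoded in the zeros of $u$, and that these zeros lie in an analytic set.

\begin{lem}\label{lem:zeros}
Let $u$ be admissible and set $Q(z,\la):=u(z,\la)u(z,-\la)$.
\begin{itemize}
\item[(a)] There is a real valued analytic function $G\not\equiv0$ such that
\[
Q(z,e^{i\varphi})=G(s(z,e^{i\varphi}),\varphi)\quad\text{on } B\times\R .
\]
\item[(b)] Assume that $u(z_1,\cdot)\not\equiv0$. Increase $r$ so that all zeros of $u(z_1,\cdot)$ in $\overline{\An_r}$ lie on $\T$. For $z$ near $z_1$ let $\la_1(z),\dots,\la_n(z)$ be the zeros of $u(z,\cdot)$ in $\An_r$, counted with multiplicity, and put $\Sigma(z):=\sum_j\la_j(z)^{-1}$. Then $a-\bar\p\Sigma$ is analytic near $z_1$.
\end{itemize}
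\end{lem}

\begin{proof}
For $|\la|\neq1$, ellipticity gives $u(\cdot,\la)\in H^1_{loc}(B)$, so the product and chain rules apply. Since $X_{-\la}=-X_\la$, we find $X_\la Q=0$. By Lemma \ref{lem:analytic}(a) and the symmetry $Q_k=\overline{Q_{-k}}$, the function $Q$ is analytic on $B\times\T$. It is constant along lines, so (a) holds with $G(s,\varphi)=Q(ise^{i\varphi},e^{i\varphi})$.

For (b), let $\nu$ be the winding number of $u(z_1,\cdot)$ along $\T_r$. For $z$ near $z_1$ and $\la\in\T_r$, choose a continuous branch $v=\log(\la^{-\nu}u)$, with Laurent coefficients $v_k(z)$. Then $X_\la v=-a$, and taking the mean value yields
\[
\p v_{-1}+\bar\p v_1=-a .
\]
On $|\la|=1/r$, the function $\overline{v(z,1/\bar\la)}$ is a logarithm of $\la^{\nu}u$, and its coefficient of $\la$ is $\overline{v_{-1}}$. The residue theorem thus gives
\[
\Sigma=\frac1{2\pi i}\oint_{\p\An_r}\frac{\p_\la u}{u}\,\frac{d\la}\la=\overline{v_{-1}}-v_1 .
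\]
Hence $a=\bar\p\Sigma-2\re\p v_{-1}$, and $v_{-1}$ is analytic by Lemma \ref{lem:analytic}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ucp}]
Suppose that $f\ne0$. By Propositions \ref{prop:rep} and \ref{prop:crit}, each point of $V$ is the centre of a disc $B$ on which the transport solution is admissible. We show that this excludes both (a) and (b).

\emph{Step 1: Reduction to $u(0,\cdot)\not\equiv0$.} Let $u$ be admissible with $u(0,\cdot)\equiv0$. We claim that $u/s$ is admissible. For $r<|\la|<1$, the function $e^{T_\la a}u$ is holomorphic in $s$ and vanishes at $s=0$. So $u/s$ is continuous and solves the equation for these $\la$, and by reflection also for $1<|\la|<1/r$.

For $z\ne0$, the zeros $\la=\pm z/|z|$ of $s(z,\cdot)$ are simple, and $u$ vanishes at them by \eqref{eq:gronwall}. Thus $u/s$ is holomorphic in $\la\in\An_r$. Cauchy's formula in $\la$ extends it continuously to $z=0$, which proves the claim. The division replaces $G$ by $-G/s^2$. As $G$ is analytic and not identically zero, this can happen only finitely often.

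\emph{Step 2: Exclusion of (a).} Assume that $a$ is smooth near the centre of $B$. By Step 1 we may apply Lemma \ref{lem:zeros}(b) with $z_1=0$, and $\Sigma$ is smooth by elliptic regularity. Let $\mu_1,\dots,\mu_{2n}$ be the zeros of $Q(z,\cdot)$ in $\An_r$. By Lemma \ref{lem:zeros}(a) and the residue theorem, symmetric polynomials in the $\mu_j^{-1}$ are analytic in $z$. So $\Sigma$ is a root of the monic polynomial
\[
Y\mapsto\prod_{J\subset\{1,\dots,2n\},\ |J|=n}\Big(Y-\sum_{j\in J}\mu_j^{-1}\Big),
\]
whose coefficients are analytic.

Restrict $\Sigma$ to a line. On each side of any given point it is then a convergent Puiseux series. By smoothness, both series equal the Taylor series. Thus $\Sigma$ is analytic on every line. A smooth function on an open subset of $\R^2$ which is analytic on every line is analytic, by the theorem of Bochnak and Siciak \cite{B70}, \cite{Si70}. Hence $\Sigma$ and $a$ are analytic at $0$.

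\emph{Step 3: The exceptional lines.} Outside a discrete set of real zeros $(s,\varphi)$ of $G$, the reduced complex curve $\{G=0\}$ is smooth. Near each remaining real zero we can write $G=G_0\,g^{l}$, where $G_0,g$ are real valued and analytic, $G_0\neq0$ and $dg\neq0$. Countably many such neighbourhoods suffice. Put $g_z(\varphi):=g(s(z,e^{i\varphi}),\varphi)$.

Let $z=e^{i\varphi_0}(t+is_0)$ lie on a line with $g(s_0,\varphi_0)=0$. Then $g_z'(\varphi_0)=\p_\varphi g-t\,\p_sg$, which vanishes for at most one $t$. If it does vanish, then $\p_sg\neq0$ and we may take $g=s-h(\varphi)$. In this case
\[
z=c(\varphi_0),\qquad g_z''(\varphi_0)=e^{-i\varphi_0}c'(\varphi_0),\qquad\text{where } c(\varphi):=e^{i\varphi}(ih(\varphi)-h'(\varphi)).
\]
An analytic curve $c$ has only countably many critical values. We discard these points, together with the lines which belong to the discrete set above. The discarded set is covered by countably many lines.

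Let $z_1\in B$ be any other point. At each real zero $\varphi_0$ of $Q(z_1,\cdot)$, the function $g_{z_1}$ then vanishes to an order $e\in\{1,2\}$. In particular $u(z_1,\cdot)\not\equiv0$.

\emph{Step 4: Exclusion of (b).} We regard $u$ as a function of $(z,\varphi)$. We claim that there is an integer $k\ge0$ such that, for $z$ near $z_1$, the functions $u(z,\cdot)$ and $g_z^k$ have the same complex zeros near $\varphi_0$, with the same multiplicities.

Choose $z_2=z_1+te^{i\varphi_0}\in B$ with $g_{z_2}'(\varphi_0)\ne0$, and let $k$ be the order of $u(z_2,\cdot)$ at $\varphi_0$. For $z$ near $z_2$, the function $u(z,\cdot)$ has $k$ zeros near $\varphi_0$ by Rouch\'e's theorem. They are zeros of $Q$, so they all lie at the single zero of $g_z$. The maximum principle, applied to $u/g_z^k$ and its reciprocal, gives
\[
C^{-1}|g_z(\varphi)|^k\le|u(z,\varphi)|\le C|g_z(\varphi)|^k
\]
near $(z_2,\varphi_0)$. For real $\varphi$, the translation $z\mapsto z-te^{i\varphi}$ leaves $g_z(\varphi)$ unchanged. By \eqref{eq:gronwall}, bounds of the same form therefore hold for real $\varphi$ near $(z_1,\varphi_0)$.

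This proves the claim for real zeros. It also shows that $u(z_1,\cdot)$ vanishes to order $ek$, so that $u(z,\cdot)$ has $ek$ zeros near $\varphi_0$ in total. If $g_z$ has a non-real zero there, then $e=2$ and its zeros are complex conjugates. As $u$ is real, each of them carries multiplicity $k$. The claim follows.

The contribution of these zeros to $\Sigma$ is $\frac k{2\pi i}\oint e^{-i\varphi}(g_z'/g_z)\,d\varphi$, which is analytic in $z$. Summing over $\varphi_0$ and using Lemma \ref{lem:zeros}(b), we find that $a$ is analytic at $z_1$. Since countably many discs $B$ cover $V$, condition (b) fails.
\end{proof}

\subsection{Stability and the proof of Theorem \ref{thm:stab}}
We use Lemma \ref{lem:gap} to split $f$ locally into an analytic part and a small remainder. The resulting estimate is iterated along a chain of balls, as is done for the truncated Hilbert transform in \cite{R19}.

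\begin{proof}[Proof of Theorem \ref{thm:stab}]
We normalize $\|f\|_{L^2(D)}=1$. It suffices to show $\|f\|_{H^{-1}(\Omega')}\le C\epsilon^\alpha$ whenever $\epsilon\in(0,1]$ is an upper bound for $\|R_af\|_{L^2(\Lambda_\Omega)}+\|f\|_{L^2(V)}$. Below, $C$ and $\beta\in(0,1)$ may change from line to line, but are independent of $f$ and $\epsilon$.

\emph{Step 1: Splitting.} We apply Convention \ref{con} at a point of $\Omega$. The function $m^{in}:=m\chi_{\{|s|<\rho\}}$ satisfies $\|m^{in}\|_{L^2}\le C\epsilon$. Let $N\ge0$ be the largest integer with $2^N\epsilon\le\gamma^N$, so that $\gamma^N\le C\epsilon^\beta$. With $\tilde m:=\sum_{k<-N}\la^km_k$ we have, on $B\times\T$,
\[
M=\sum_{k\ge-N}\la^k\,\Ca m_k+\big(Pm^{in}+\Ca\tilde m\big).
\]
For a.e.\ $\la$, the function $\tilde m(\cdot,\la)$ is orthogonal to all polynomials of degree at most $N$. By Lemma \ref{lem:gap}, the bracket thus has norm at most $C(\epsilon+\gamma^N+2^N\epsilon)\le C\epsilon^\beta$ in $L^2(B\times\T)$.

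For $0\le k\le N$, the same lemma gives $|\Ca m_{-k}|\le C(\gamma^k+2^k\epsilon)\le C\gamma^k$. Together with Lemma \ref{lem:analytic}(b), this shows that
\[
U^\sharp:=e^{-T_\la a}\sum_{k\ge-N}\la^k\,\Ca m_k(s),\qquad\la\in\T_r,
\]
is uniformly analytic in $B$, with bounds independent of $f$ and $\epsilon$. As in Proposition \ref{prop:rep}, we obtain $\|u_{-k}-\av{\la^kU^\sharp}\|_{L^2(B)}\le C\epsilon^\beta$ for $k=0,1$. Since $f=au_0+2\re\p u_{-1}$, it follows that
\[
\|f-f^\sharp\|_{H^{-1}(B)}\le C\epsilon^\beta,\qquad f^\sharp:=a\av{U^\sharp}+2\re\p\av{\la U^\sharp}.
\]
The function $f^\sharp$ is holomorphic and bounded by $C$ in a fixed complex neighbourhood of $\overline{B_{\rho/8}}$.

\emph{Step 2: A chain of balls.} Let $B'\subset B_{\rho/8}$ be a disc. Interpolating with the bounds for the derivatives of $f^\sharp$, we get $|f^\sharp|\le C\|f^\sharp\|_{H^{-1}(B')}^\beta$ on a smaller concentric disc. The two-constants theorem, applied on the complexified lines through its centre, extends such a bound to $B_{\rho/8}$. Hence
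\[
\|f\|_{H^{-1}(B_{\rho/8})}\le C\big(\epsilon+\|f\|_{H^{-1}(B')}\big)^\beta .
\]
As $\Omega$ is connected, each of its points is reached from $V$ by a finite chain of overlapping discs of this type. We iterate the estimate along finitely many chains which cover $\overline{\Omega'}$, and conclude with a partition of unity.
\end{proof}

\subsection{Non-uniqueness and the proof of Theorem \ref{thm:counter}}\label{sec:counter}
For radial functions the transform reduces to an Abel equation (see \cite{Q83}). We choose the attenuation so that the analytic continuation of this equation acquires a phase of exactly $\pi/2$ on the lines which are not measured.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\emph{Step 1: Radial null functions.} Let $a(z)=\tilde a(|z|^2)$ with $\tilde a$ smooth, let $f(z)=g(|z|^2)$, and put $p=s^2$. Then
\begin{equation}\label{eq:abel}
e^{Ra/2}R_af=\int_p^1g(q)\frac{\cosh A(p,q)}{\sqrt{q-p}}\,dq,\qquad A(p,q):=\int_0^{\sqrt{q-p}}\tilde a(p+t^2)\,dt .
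\end{equation}
The function $A^2$ is smooth on $\{0\le p\le q\le1\}$. So $\cosh A$ is smooth there as well, and equals one on the diagonal. Applying Abel's integral operator and differentiating turns \eqref{eq:abel} into an equivalent Volterra equation of the second kind with a smooth kernel.

Hence, for each real $h\in C_c^\infty(\rho_1^2,1)$, there is a unique $g\in C^\infty([0,1])$ for which \eqref{eq:abel} equals $h(p)$. This $g$ vanishes near $1$. The map $h\mapsto f$ is linear and injective, with values in $C_c^\infty(D)\cap\Nu(a,B_{\rho_1})$.

\emph{Step 2: The attenuation.} Let $\Phi$ be smooth and non-decreasing, with $\Phi=0$ on $(-\infty,\rho_0^2]$ and $\Phi=\pi/2$ on $[\rho_1^2,\infty)$. Set
\[
b(q):=\frac2\pi\int_0^q\frac{\Phi'(p)}{\sqrt{q-p}}\,dp,\qquad\text{so that}\qquad\frac12\int_0^p\frac{b(q)}{\sqrt{p-q}}\,dq=\Phi(p).
\]
The function $b$ is smooth and non-negative. It vanishes on $[0,\rho_0^2]$, but not identically on $[0,\rho_1^2)$. For a parameter $\kappa\ge0$ we take
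\[
\tilde a(q):=\frac{2\kappa}{\sqrt{1+\kappa^2q}}+b(q).
\]
This is strictly positive if $\kappa>0$, and vanishes on $[0,\rho_0^2]$ if $\kappa=0$. The contribution $A_\kappa$ of the first summand to $A$ satisfies
\begin{equation}\label{eq:Akappa}
e^{\pm A_\kappa(p,q)}=\frac{\big(\sqrt{1+\kappa^2q}\pm\kappa\sqrt{q-p}\big)^2}{1+\kappa^2p}.
\end{equation}

\emph{Step 3: Holomorphic extension.} For $p\in\C\setminus[0,\infty)$ we define, using principal square roots and \eqref{eq:Akappa},
\[
W(p):=\int_0^1g(q)\frac{\cosh\tilde A(p,q)}{\sqrt{q-p}}\,dq,\qquad\tilde A(p,q):=A_\kappa(p,q)+\frac12\int_0^q\frac{b(\tau)}{\sqrt{\tau-p}}\,d\tau .
\]
This function is holomorphic, except for at most a simple pole at $p=-\kappa^{-2}$ if $\kappa>0$. The residue is linear in $h$, and we restrict to the infinite dimensional space of those $h$ for which it vanishes.

Away from $p=-\kappa^{-2}$, the factor $\cosh\tilde A$ is bounded, and the kernels $|q-p|^{-1/2}$ are uniformly integrable. So $W$ is continuous up to each side of $[0,\infty)$ and tends to zero at infinity.

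Consider the boundary values at a point $p\ge0$. For $q<p$, all square roots involving $p$ are imaginary. Then $\cosh\tilde A$ is real and the integrand is purely imaginary. For $q>p$ we have $\tilde A=A\pm i\Phi(p)$. Therefore, on both sides of the cut,
\[
\re W(p)=h(p)\cos\Phi(p)=0 .
\]
By the maximum principle $\re W\equiv0$, and hence $W\equiv0$.

\emph{Step 4: Conclusion.} For $0<p<\rho_0^2$ we have $\Phi(p)=h(p)=0$. The identity $W(p)=0$ thus reduces to
\[
\int_0^p\frac{g(q)}{\sqrt{p-q}}\Big(1-\frac{2\kappa^2(p-q)}{1+\kappa^2p}\Big)dq=0 .
\]
As in Step 1, this Abel equation has only the trivial solution, so $f=0$ in $B_{\rho_0}$. Finally, $a$ is smooth but not analytic in $B_{\rho_1}$. If $f$ vanishes in all of $B_{\rho_1}$, Theorem \ref{thm:ucp}(a) therefore gives $f=0$.
\end{proof}

\section{Extension to Higher Dimensions}\label{sec:nD}

Let $\mathbb B$ be the unit ball of $\R^n$, $n\ge3$. The attenuated X-ray transform is defined on each oriented line by the same formula as in the plane.

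\begin{prop}\label{prop:nD}
There is a residual set of attenuations $a\in C^\infty(\overline{\mathbb B})$ with the following property. If $f\in C(\overline{\mathbb B})$ has vanishing attenuated integrals over all lines which meet some non-empty open set $\Omega\subset\mathbb B$, then $f=0$. On the other hand, Theorem \ref{thm:counter} remains valid in $\R^n$.
\end{prop}

\begin{proof}
Choose a countable dense family of two-dimensional affine planes $\Pi$ which meet $\mathbb B$. Each restriction map $C^\infty(\overline{\mathbb B})\to C^\infty(\overline{\mathbb B}\cap\Pi)$ is a continuous linear surjection of Fr\'echet spaces, and is hence open. So the preimage of the set from Theorem \ref{thm:main}(a), rescaled to the disc $\mathbb B\cap\Pi$, is residual.

Let $a$ lie in the intersection of these preimages. Then $f$ vanishes on every plane of the family which meets $\Omega$. The union of these planes is dense, so $f=0$.

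For the last claim we use the radial profiles from Section \ref{sec:counter}. Every line lies in a plane through the origin, on which the two-dimensional computation applies.
\end{proof}

\end{document}
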